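# Homomorphic network codes can be linearized without changing alphabet sizes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Connelly and Zeger proved that a network with a scalar linear solution over a ring of order $p^k$ has a $k$-dimensional vector linear solution over $\mathbb F_p$, provided the ring is commutative or $k\le 6$. We remove both restrictions and dispense with the ring altogether. Any solution whose edge symbols are homomorphic images of the messages, over arbitrary finite groups or even quasigroups, can be replaced by a product of linear solutions over prime fields with exactly the same alphabet sizes. This answers their questions and a 2026 question of Khazaei. We also show that every finitely presented ring governs the linear solvability of some network. In particular, the smallest ring over which a network is solvable need not be unique.

## 1. Introduction

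### 1.1 The model

A *network* is a finite directed acyclic multigraph with messages $1,\dots,m$. Each message is generated at a node, and some nodes demand some messages. The *inputs* $\mathrm{In}(u)$ of a node $u$ are the messages generated at $u$ and the edges entering $u$.

A *code* assigns a finite alphabet to every message and edge, and a function of $\mathrm{In}(u)$ to every edge leaving $u$. It is a *solution* if every demanded message is a function of the inputs of the demanding node. If $Q_i$ is the alphabet of message $i$, the symbol on edge $e$ is a function $f_e$ on $Q=Q_1\times\dots\times Q_m$. The *sizes* of the code are
$$n_i=|Q_i|,\qquad n_e=|f_e(Q)|.$$

Rings and ring homomorphisms are unital. Rings and modules used as alphabets are finite and nonzero. We write $v_p(n)$ for the exponent of the prime $p$ in $n$.

A code is *linear over an $R$-module $M$* if all alphabets equal $M$ and all edge and decoding functions have the form $\sum r_jx_j$. Taking $M=R$ gives *scalar linear* codes over $R$. Taking the $M_k(\mathbb F)$-module $\mathbb F^k$ gives *$k$-dimensional vector linear* codes over $\mathbb F$. In an *$\mathbb F$-linear* code, each message and edge may have its own dimension. A *mixed-linear* code is a product of such codes over finitely many finite fields.

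A *quasigroup* is a nonempty set with a multiplication for which all maps $x\mapsto ax$ and $x\mapsto xa$ are bijections. Every group is a quasigroup.

**Definition.** A code is *homomorphic* if each $Q_i$ carries a quasigroup operation such that, for every edge $e$ and all $x,y\in Q$, the symbol $f_e(xy)$ is determined by $f_e(x)$ and $f_e(y)$. Multiplication in $Q$ is coordinatewise.

Different messages may use different operations, and nothing is assumed about the decoders. The definition includes linear codes over modules, abelian group codes [3], and the consistent coordinate-wise linear (CWL) codes of [15]. It also includes codes given by cosets of normal subgroups $K_i,K_e$ of a finite group $G$, since independence of the messages gives $G/\bigcap K_i\cong\prod G/K_i$.

### 1.2 Previous results

Connelly and Zeger [4, Theorem 2.10] proved that a linear solution over a module $M$ yields a vector linear solution over some field, with alphabet size *dividing* $|M|$. They obtained dimension exactly $k$ over $\mathbb F_p$ from a scalar solution over a ring of order $p^k$ when the ring is commutative or $k\le6$ [4, Theorems 4.4 and 4.15]. They asked whether this holds for all rings and for all modules, and whether the smallest ring over which a network is solvable is unique. Their later paper [5] converts module codes to field codes of the same rate, with possibly larger block sizes.

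Chan and Grant [3] showed that abelian group codes do not always achieve capacity. Wei, Langberg and Effros [15] asked whether CWL codes do. In secret sharing, Jafari and Khazaei [11] linearized *ideal* homomorphic schemes.

In August 2026, Khazaei [12] proved that normal subgroups generate a strictly larger entropy cone than mixed-linear variables do. Homomorphic variables therefore cannot in general be simulated by mixed-linear variables with the same joint entropies. He left open whether, on a fixed network, every homomorphic code can be replaced by an equally efficient mixed-linear code.

### 1.3 New results

**Theorem 1.** *Suppose a network has a homomorphic solution with sizes $n_c$, where $c$ ranges over the messages and edges. Then for every prime $p$ it has an $\mathbb F_p$-linear solution in which $c$ has alphabet $\mathbb F_p^{\,v_p(n_c)}$. Consequently it has a mixed-linear solution in which the alphabet of each $c$ has exactly $n_c$ elements.*

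This answers Khazaei's network coding question affirmatively. The next corollary answers the questions in [4] about order $p^k$.

**Corollary 2.** *For every network and every $n\ge2$, the following are equivalent.*

(a) *For every prime $p\mid n$, there is a $v_p(n)$-dimensional vector linear solution over $\mathbb F_p$.*

(b) *There is a linear solution over some module of order $n$.*

(c) *There is a solution in which all alphabets are groups of order $n$, not necessarily abelian or isomorphic, and every $f_e$ is a homomorphism.*

*If $n$ is a prime power, "groups" may be replaced by "quasigroups".*

**Corollary 3.**

(a) *On every network with edge capacities, homomorphic and mixed-linear codes achieve the same rate vectors, even if vanishing error is allowed. In particular, consistent CWL codes do not always achieve capacity.*

(b) *In index coding with equal message alphabet sizes, the optimal homomorphic broadcast rate equals the optimal vector linear rate over finite fields. For some $\varepsilon>0$, it can exceed the unrestricted optimum by a factor $\Omega(m^\varepsilon)$ on instances with $m$ messages.*

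Our second theorem shows how freely solvability can depend on the ring of scalars.

**Theorem 4.** *For every finitely presented ring $A$ there is a network $\mathcal N_A$ with four messages and the following property. For every finite ring $R$ and every finite faithful $R$-module $M$, the network $\mathcal N_A$ is linearly solvable over $M$ if and only if there is a ring homomorphism $A\to R$.*

The proof uses von Staudt's construction. Earlier versions treat scalar network codes over fields [8], and matroids over division rings and matrix rings [13]. See also [14] for a related encoding, and [6] for examples of dependence on dimension and characteristic. Theorem 4 gives an exact equivalence over all finite rings.

**Corollary 5.** *Here "solvable" means scalar linearly solvable.*

(a) *Every network solvable over $R$ is solvable over $S$ if and only if there is a homomorphism $R\to S$.*

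(b) *Every nonempty set of finite simple rings of one common order is, up to isomorphism, the set of smallest rings over which some network is solvable. An example is $\{\mathbb F_{16},M_2(\mathbb F_2)\}$.*

(c) *If $k\le18$, every network solvable over a ring of order $p^k$ is solvable over a semisimple ring of order $p^k$. For every prime $p$, this fails at $k=19$.*

Smallest rings are always simple [4, Theorem 2.5], so (b) describes all the possibilities. The positive statement in (c) was known for $k\le 6$ [4, Theorem 4.13].

The proof of Theorem 1 maps the congruence lattice of $Q$ into a subspace lattice. The map preserves intersections, and hence all the functional dependencies a solution needs. It may discard information, which is why Khazaei's separation is no obstacle.

## 2. A lemma on modular lattices

We use three classical facts about finite modular lattices [1].

- Such a lattice is complemented if and only if its top is a join of atoms, if and only if its bottom is a meet of coatoms.
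- Every interval of a complemented modular lattice is complemented.
- The intervals $[a\wedge x,x]$ and $[a,a\vee x]$ are isomorphic.

Let $a^+$ be the join of $a$ and all elements covering $a$. Dually, let $a^-$ be the meet of $a$ and all elements covered by $a$. These operators are familiar from Herrmann's theory of glued sums [10]. We include a proof of the property we need.

**Lemma 6.** *In a finite modular lattice, $(a\wedge b)^+=a^+\wedge b^+$.*

*Proof.* Let $a\le c$. If $[a,c]$ is complemented, its top is the join of its atoms, so $c\le a^+$. Conversely, $[a,a^+]$ is complemented, so $[a,c]$ is complemented whenever $c\le a^+$. Dually, $[a,c]$ is complemented if and only if $c^-\le a$. Hence, for arbitrary $x$ and $a$,
$$
\begin{aligned}
x\le a^+&\iff [a,a\vee x]\text{ is complemented}\\
&\iff [a\wedge x,x]\text{ is complemented}\iff x^-\le a.
\end{aligned}
$$
Thus $x\le(a\wedge b)^+$ if and only if $x^-\le a$ and $x^-\le b$, which holds if and only if $x\le a^+\wedge b^+$. ∎

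## 3. From congruences to subspaces

Fix a prime $p$ and a finite quasigroup $Q$. A *congruence* is an equivalence relation on $Q$ compatible with multiplication. The congruences form a lattice $\operatorname{Con}Q$, whose bottom $0$ is equality and whose top $1$ is the universal relation. Each quotient $Q/\alpha$ is again a finite quasigroup. For a group, $\operatorname{Con}Q$ is the lattice of normal subgroups.

**Theorem 7.** *There are an $\mathbb F_p$-vector space $V$ of dimension $v_p(|Q|)$ and a map $\psi$ from $\operatorname{Con}Q$ to the subspaces of $V$ such that:*

1. *$\psi(0)=0$, $\psi(1)=V$, and $\psi(\alpha\wedge\beta)=\psi(\alpha)\cap\psi(\beta)$ for all $\alpha,\beta$;*
2. *$\operatorname{codim}\psi(\alpha)\le v_p(|Q/\alpha|)$ for all $\alpha$.*

### 3.1 Standard facts

Let $x\backslash y$ and $y/x$ be the solutions $w$ of $xw=y$ and $wx=y$ respectively. Every translation is a permutation of order dividing $|Q|!$. Both divisions are therefore given by fixed words in the multiplication, and they respect congruences. The operation
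$$t(x,y,z)=\bigl(x/(y\backslash y)\bigr)(y\backslash z)$$
satisfies Mal'cev's identities $t(x,y,y)=x$ and $t(y,y,z)=z$. Hence congruences permute, joins are relational products, and $\operatorname{Con}Q$ is modular.

If $ax=y$, left multiplication by $a$ injects the $\alpha$-class of $x$ into that of $y$. So all $\alpha$-classes have the same size, which we denote by $|\alpha|$. If $\alpha\le\beta$, then $|\alpha|$ divides $|\beta|$.

The $(\alpha\vee\beta)$-class of $x$ is the union of the $\beta$-classes that meet its $\alpha$-class. There are $|\alpha|/|\alpha\wedge\beta|$ of these, so
$$|\alpha\vee\beta|\,|\alpha\wedge\beta|=|\alpha|\,|\beta|.\tag{1}$$
Put $d(\alpha)=v_p(|\alpha|)$. Then $d$ is monotone, and
$$d(\alpha\vee\beta)+d(\alpha\wedge\beta)=d(\alpha)+d(\beta).\tag{2}$$

We use two standard properties of the commutator $[\alpha,\beta]$ of congruences in an algebra with a Mal'cev term $t$ [9, Chapters 4 and 5].

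**(C1)** We have $[\alpha,\beta]\le\alpha\wedge\beta$, and the commutator distributes over joins in each argument.

**(C2)** Suppose $[\alpha,\alpha]=0$. For every $o\in Q$, the $\alpha$-class of $o$ is an abelian group with zero $o$ under $x+y=t(x,o,y)$. On this class $t(x,y,z)=x-y+z$. Moreover,
$$t(xx',yy',zz')=t(x,y,z)\,t(x',y',z')$$
whenever $x,y,z$ lie in one $\alpha$-class and $x',y',z'$ lie in one $\alpha$-class.

For groups, $t(x,y,z)=xy^{-1}z$, the commutator is the usual commutator of normal subgroups, and both properties are elementary.

### 3.2 The bottom layer

On the interval $[0,0^+]$ we can match sizes exactly.

**Lemma 8.** *There are an $\mathbb F_p$-space $W$ and a meet-preserving map $\rho$ from $[0,0^+]$ to the subspaces of $W$ such that $\rho(0^+)=W$ and $\dim\rho(\alpha)=d(\alpha)$.*

*Proof.* For an atom $\mu$, either $[\mu,\mu]=0$ or $[\mu,\mu]=\mu$. Call $\mu$ *abelian* in the first case. Let $\tau$ be the join of the abelian atoms, and let $T$ be the set of nonabelian atoms.

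*Nonabelian atoms.* Suppose $\mu\in T$ lies below a join of atoms $\nu_1,\dots,\nu_r$. By (C1),
$$\mu=[\mu,\mu]\le\bigvee_i[\mu,\nu_i]\le\bigvee_i(\mu\wedge\nu_i).$$
So $\mu$ is one of the $\nu_i$. Thus $\mu$ meets the join of all the other atoms in $0$.

Every $\alpha\le0^+$ is a join of atoms, because $[0,\alpha]$ is complemented. So $\alpha$ is the join of $\alpha\wedge\tau$ and the members of $T$ below $\alpha$. Adjoining these members one at a time and applying (2) gives
$$d(\alpha)=d(\alpha\wedge\tau)+\sum_{\mu\in T,\ \mu\le\alpha}d(\mu).\tag{3}$$

*Abelian atoms.* Distinct atoms have commutator $0$, so (C1) gives $[\tau,\tau]=0$. Fix $o\in Q$ and let $B_\alpha$ denote its $\alpha$-class. By (C2), $B_\tau$ is an abelian group, and $B_\alpha$ is a subgroup for each $\alpha\le\tau$. For $\alpha,\beta\le\tau$,
$$B_{\alpha\wedge\beta}=B_\alpha\cap B_\beta,\qquad B_{\alpha\vee\beta}=B_\alpha+B_\beta.$$
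The second equality holds because the right side is contained in the left and has the same order by (1). In particular, $B_\tau$ is the sum of the groups $B_\mu$ over the abelian atoms $\mu$.

We claim that each such $B_\mu$ has prime exponent. Choose a prime $q$ dividing $|\mu|$, and define
$$u_0(x,y)=x,\qquad u_{j+1}(x,y)=t(u_j(x,y),x,y).$$
Within any $\mu$-class, with any choice of zero, $u_j(x,y)=x+j(y-x)$. Hence
$$\nu=\{(x,y)\in\mu:\ u_q(x,y)=x\}$$
is the equivalence relation given on each class by $q(y-x)=0$. For $(x,y),(x',y')\in\mu$, induction using (C2) gives
$$u_q(xx',yy')=u_q(x,y)\,u_q(x',y').$$
So $\nu$ is a congruence. It is nonzero by Cauchy's theorem. Since $\mu$ is an atom, $\nu=\mu$, and so $qB_\mu=0$. This proves the claim.

It follows that $B_\tau$ has squarefree exponent. Its Sylow $p$-subgroup $P$ is therefore an $\mathbb F_p$-vector space, and $\dim(P\cap B_\alpha)=d(\alpha)$ for $\alpha\le\tau$.

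*The map.* For each $\mu\in T$, take a space $W_\mu$ of dimension $d(\mu)$. Put
$$W=P\oplus\bigoplus_{\mu\in T}W_\mu,\qquad
\rho(\alpha)=(P\cap B_{\alpha\wedge\tau})\oplus\bigoplus_{\mu\in T,\ \mu\le\alpha}W_\mu.$$
This map preserves meets in each summand, and $\rho(0^+)=W$. By (3), $\dim\rho(\alpha)=d(\alpha)$. ∎

### 3.3 Proof of Theorem 7

Put $\alpha^{(0)}=\alpha$ and $\alpha^{(j+1)}=(\alpha^{(j)})^+$, and let $z_j=0^{(j)}$. For a group, $(z_j)$ is the socle series. Since $\alpha^+>\alpha$ unless $\alpha=1$, we have $z_h=1$ for some $h$.

By Lemma 6, each map $\alpha\mapsto\alpha^{(j)}$ preserves meets. It is therefore monotone, and
$$z_j\le\alpha^{(j)}\quad\text{for all }\alpha\text{ and }j.\tag{4}$$

For $0\le j<h$, apply Lemma 8 to $Q/z_j$. Its congruences correspond to the congruences $\beta\ge z_j$ of $Q$ and have class sizes $|\beta|/|z_j|$. We obtain a space $W_j$ and a meet-preserving map $\rho_j$ on $[z_j,z_{j+1}]$ with
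$$\rho_j(z_{j+1})=W_j,\qquad \dim\rho_j(\beta)=d(\beta)-d(z_j).$$
Define
$$V=\bigoplus_{j<h}W_j,\qquad
\psi(\alpha)=\bigoplus_{j<h}\rho_j\bigl(\alpha^{(j)}\wedge z_{j+1}\bigr).$$
By (4), the argument of $\rho_j$ lies in its domain. The dimensions of the $W_j$ sum to $d(1)=v_p(|Q|)$. Clearly $\psi(0)=0$ and $\psi(1)=V$. Each summand of $\psi$ is a composite of meet-preserving maps, so $\psi$ preserves meets.

By (4) again, $\alpha^{(j)}\vee z_{j+1}\le\alpha^{(j+1)}$ and $\alpha^{(h)}=1$. Using (2), we get
$$
\begin{aligned}
\operatorname{codim}\psi(\alpha)
&=\sum_{j<h}\Bigl(d(z_{j+1})-d(\alpha^{(j)}\wedge z_{j+1})\Bigr)\\
&=\sum_{j<h}\Bigl(d(\alpha^{(j)}\vee z_{j+1})-d(\alpha^{(j)})\Bigr)\\
&\le\sum_{j<h}\Bigl(d(\alpha^{(j+1)})-d(\alpha^{(j)})\Bigr)\\
&=d(1)-d(\alpha)=v_p(|Q/\alpha|).\qquad\blacksquare
\end{aligned}
$$

## 4. Linearizing a network code

**Proof of Theorem 1.** The product $Q=\prod Q_i$ is a finite quasigroup. Let $f_i:Q\to Q_i$ be the projection. For each message or edge $c$, put
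$$\theta_c=\{(x,y):f_c(x)=f_c(y)\}.$$
Since the code is homomorphic, $\theta_c$ is a congruence, and $|Q/\theta_c|=n_c$. Also $\bigwedge_{i=1}^m\theta_i=0$.

If $c$ is an edge leaving $u$ or a message demanded at $u$, then $f_c$ is determined by the inputs of $u$. This means that
$$\bigwedge_{b\in\mathrm{In}(u)}\theta_b\le\theta_c,\tag{5}$$
where an empty meet is $1$.

Take $V$ and $\psi$ from Theorem 7. By its codimension bound, we can choose linear maps
$$g_c:V\to\mathbb F_p^{\,v_p(n_c)}\qquad\text{with}\qquad\ker g_c=\psi(\theta_c).$$
The map $(g_1,\dots,g_m)$ has kernel $\psi(\bigwedge_i\theta_i)=0$. Its domain and codomain both have dimension $\sum_i v_p(n_i)$, so it is an isomorphism. We use it to identify $V$ with the space of all tuples of new messages.

Applying $\psi$ to (5) gives $\bigcap_{b\in\mathrm{In}(u)}\ker g_b\subseteq\ker g_c$. So there are linear maps $L_{u,c,b}$ with
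$$g_c=\sum_{b\in\mathrm{In}(u)}L_{u,c,b}\,g_b.$$
Use these as the edge and decoding functions. By induction along the acyclic graph, each edge $e$ carries $g_e$, and every demand is decoded correctly.

The product of these solutions over the primes dividing $|Q|$ is the required mixed-linear solution, since every $n_c$ divides $|Q|$. ∎

**Proof of Corollary 2.** Given (a), the product of the solutions is linear over the $\prod_pM_{v_p(n)}(\mathbb F_p)$-module $\prod_p\mathbb F_p^{v_p(n)}$. This gives (b), which clearly implies (c).

Given (c), Lagrange's theorem shows that $n_e\mid n$ for every edge. Apply Theorem 1 and pad the edge vectors with zeros to obtain (a).

For quasigroups of prime-power order $n$, the size $n_e$ divides $|Q|=n^m$ and is at most $n$. So again $n_e\mid n$, and the same argument applies. ∎

**Proof of Corollary 3.** (a) Suppose a homomorphic code is not a solution. Then some node demands a message $i$, but the meet $\theta$ of its input congruences is not below $\theta_i$. Every $\theta$-class splits into at least two equally large $(\theta\wedge\theta_i)$-classes. On uniform messages, every decoder at this node therefore errs with probability at least $1/2$.

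Thus any homomorphic code with error below $1/2$ is a solution. Theorem 1 replaces it by a mixed-linear solution with the same message sizes and no larger edge alphabets. Conversely, mixed-linear codes are homomorphic. The achievable rates therefore agree.

Mixed-linear codes are abelian group codes. Chan and Grant [3, Corollary 2] give a network on which abelian group codes are asymptotically suboptimal, which proves the last assertion.

(b) An index coding instance is a network with one broadcast edge and with further edges that copy the messages or the broadcast. Let $\lambda$ be the infimum of its vector linear broadcast rates over all finite fields. Consider a homomorphic solution with message size $n$ and broadcast size $n_e$.

Theorem 1 gives $v_p(n_e)\ge\lambda\,v_p(n)$ for every $p$. Multiplying by $\log p$ and summing gives $\log n_e/\log n\ge\lambda$. Linear codes are homomorphic, so the two optimal rates agree. Blasiak, Kleinberg and Lubetzky [2, Theorem 1.2] construct instances in which $\lambda$ exceeds the unrestricted broadcast rate by a factor $\Omega(m^\varepsilon)$. ∎

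**Remarks.** Bijectivity of translations is needed on both sides. For the operation $xy=x$, all right translations are bijective and every function is a homomorphism. Yet some network is solvable over four symbols and has no vector linear solution [7].

The map $\psi$ need not preserve joins, so it need not preserve secrecy. We make no claim about the secret-sharing question in [12].

## 5. Every finitely presented ring occurs

In a finite ring, $ab=1$ implies that both $a$ and $b$ are units. We use this repeatedly.

### 5.1 Configurations

A *configuration* consists of finitely many names, a pattern for each name, and finitely many constraints of the form $s\in\langle s',s''\rangle$. A *pattern* is a triple of symbols from $\{0,*,\times\}$ containing at least one $\times$.

A *realization* over $R$ assigns to each name $s$ a vector $(s_1,s_2,s_3)\in R^3$, also denoted $s$. Entries marked $0$ must vanish, entries marked $\times$ must be units, and entries marked $*$ are free. For each constraint, $s$ must be a left linear combination of $s'$ and $s''$.

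**Lemma 9.** *For every configuration there is a network with four messages that is linearly solvable over a finite faithful $R$-module if and only if the configuration has a realization over $R$.*

*Proof.* The messages are $x_1,x_2,x_3,h$, each generated at its own node. We use two building blocks, in which $L$ is a list of messages and earlier signals.

- A *signal computed from $L$* is a new edge between two new nodes. Its tail receives one connecting edge for each item of $L$.
- A *test $L\to x$* is a new node that receives one connecting edge for each item of $L$ and demands $x$.

A connecting edge starts at the source of the message or at the head of the signal. In a linear code it carries a left multiple of that item, and the multiplier can be absorbed at the next node.

A linear solution therefore amounts to choosing each signal as a left linear combination of its list, so that each test's demand is a left linear combination of the test's list. By faithfulness, two linear forms in the messages agree as functions exactly when their coefficients agree.

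For each name $s$, create a signal $y_s=\sum_i s_ix_i$, computed from the $x_i$ whose positions are not marked $0$. For each position $i$ marked $\times$, add the test
$$\{y_s\}\cup\{x_j:j\ne i\}\to x_i.$$
This test can be passed exactly when $s_i$ is a unit.

For each constraint $s\in\langle s',s''\rangle$, choose a position $i$ of $s$ marked $\times$. Create a signal $w=a\,y_s+b\,h$ computed from $y_s$ and $h$, and add the tests
$$\{w,h\}\cup\{x_j:j\ne i\}\to x_i,\qquad\{w,y_{s'},y_{s''}\}\to h.$$

Suppose all tests are passed. The first of these two makes $as_i$ a unit, so $a$ is a unit. The second gives $cw+c'y_{s'}+c''y_{s''}=h$ for some $c,c',c''\in R$. Comparing coefficients,
$$cb=1,\qquad ca\,s+c's'+c''s''=0.$$
Thus $ca$ is a unit, and the constraint holds.

Conversely, given a realization, the choice $w=y_s+h$ passes both tests. ∎

### 5.2 Proof of Theorem 4

The ring $A$ has a finite presentation with a distinguished generator $e=1$ in which all other relations have the form $ab=c$ or $a+b=c$. To obtain one, rewrite each relation as an equality between sums of monomials. Introduce generators for all partial products and partial sums, and a generator $o$ for zero with $o+o=o$. Express an equality $a=b$ as $ae=b$.

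For every generator $a$, take three names with patterns
$$X_a:(\times,*,0),\qquad Y_a:(0,\times,*),\qquad Z_a:(\times,0,*).$$
In the patterns of $X_e$ and $Y_e$, replace $*$ by $\times$. Add names $E_2:(0,\times,0)$ and $E_3:(0,0,\times)$, and a name $S_r:(\times,*,*)$ for each additive relation $r$. Impose the following constraints.

1. For every generator $a$: $\ Z_a\in\langle X_a,Y_e\rangle$ and $Z_a\in\langle X_e,Y_a\rangle$.
2. For every relation $ab=c$: $\ Z_c\in\langle X_a,Y_b\rangle$.
3. For every relation $r$ of the form $a+b=c$: $\ S_r\in\langle X_a,E_3\rangle$, $\ S_r\in\langle Z_b,E_2\rangle$ and $Z_c\in\langle S_r,Y_e\rangle$.

Realizations are preserved by multiplying one vector on the left by a unit. They are also preserved by multiplying one coordinate of all vectors on the right by a unit.

Scaling $X_e$ and the second coordinate, we arrange that $X_e=(1,-1,0)$. Scaling $Y_e$ and the third coordinate, we then arrange that $Y_e=(0,1,-1)$. Finally we scale the remaining vectors so that $E_2,E_3$ are standard basis vectors and
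$$X_a=(1,-\xi_a,0),\quad Y_a=(0,1,-\eta_a),\quad Z_a=(1,0,-\zeta_a),\quad S_r=(1,-\sigma_r,-\sigma'_r),$$
with $\xi_e=\eta_e=1$.

For vectors of this form, comparing coordinates gives
$$
\begin{aligned}
Z_c\in\langle X_a,Y_b\rangle&\iff\zeta_c=\xi_a\eta_b,&
S_r\in\langle X_a,E_3\rangle&\iff\sigma_r=\xi_a,\\
Z_c\in\langle S_r,Y_e\rangle&\iff\zeta_c=\sigma_r+\sigma'_r,\quad&
S_r\in\langle Z_b,E_2\rangle&\iff\sigma'_r=\zeta_b.
\end{aligned}
$$
The first family of constraints thus says that $\xi_a=\eta_a=\zeta_a$ for all $a$. The second then says that $\zeta_a\zeta_b=\zeta_c$. The third can be satisfied exactly when $\zeta_a+\zeta_b=\zeta_c$.

So a realization exists if and only if some assignment $a\mapsto\zeta_a\in R$ satisfies all the defining relations of $A$. Such assignments are precisely the homomorphisms $A\to R$. Lemma 9 completes the proof. ∎

### 5.3 Proof of Corollary 5

Every finite ring is finitely presented by its addition and multiplication tables, so Theorem 4 applies to it.

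**(a)** Applying a homomorphism $R\to S$ to all coefficients turns a solution over $R$ into a solution over $S$, as observed in [4]. Conversely, $\mathcal N_R$ is solvable over $R$, and it is solvable over $S$ only if there is a homomorphism $R\to S$.

**(b)** Let $S_1,\dots,S_r$ be simple rings of order $n$, and put $A=\prod S_i$. The network $\mathcal N_A$ is solvable over each $S_i$. If it is solvable over $R$, then $R$ contains a nonzero quotient of $A$. Such a quotient is the product of a nonempty subfamily of the $S_i$. Hence $|R|\ge n$, with equality only if $R\cong S_i$ for some $i$.

**(c)** Let $|R|=p^k$ with $k\le18$, and let $J$ be the Jacobson radical of $R$. Write
$$R/J=\prod_iS_i,\qquad S_i=M_{m_i}(\mathbb F_{p^{d_i}}),\qquad s_i=m_i^2d_i.$$

Consider a composition factor $F$ of $J$ as an $R$-bimodule. Since $J$ is nilpotent, it annihilates $F$ on both sides. So $F$ is a simple module over $S_i\otimes_{\mathbb F_p}S_j^{\mathrm{op}}$ for some $i,j$. This algebra is a product of copies of $M_{m_im_j}(\mathbb F_{p^\ell})$, where $\ell=\operatorname{lcm}(d_i,d_j)$. Therefore
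$$\log_p|F|=m_im_j\ell.$$

If neither of $m_i,m_j$ divided the other, we would have
$$k\ge m_i^2+m_j^2+m_im_j\ge4+9+6=19.$$
So one divides the other, and $m_im_j\ell$ is a multiple of $s_i$ or of $s_j$. Adding the contributions of $R/J$ and of all the composition factors gives $k=\sum c_is_i$ with integers $c_i\ge1$.

The semisimple ring $\prod S_i^{c_i}$ has order $p^k$ and receives a homomorphism from $R$ through $R/J$. By (a), every network solvable over $R$ is solvable over this ring.

For $k=19$, let $R\subset M_5(\mathbb F_p)$ be the ring of block upper triangular matrices with diagonal blocks of sizes $2$ and $3$. It has order $p^{19}$, and $\mathcal N_R$ is solvable over it. Suppose $\mathcal N_R$ were also solvable over a semisimple ring of that order. There would then be a homomorphism
$$R\to\prod_jM_{r_j}(\mathbb F_{p^{e_j}}),\qquad\sum_jr_j^2e_j=19.$$

The only simple quotients of $R$ are $M_2(\mathbb F_p)$ and $M_3(\mathbb F_p)$, so $R$ has no homomorphism to a field. Hence every $r_j$ lies in $\{2,3,4\}$. This gives $19=4a+9b$ for nonnegative integers $a,b$, which is impossible. ∎
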